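\documentclass[12pt]{article}
\usepackage{amssymb}

\def\om{\omega}
\def\al{\alpha}
\def\si{\sigma}
\def\de{\delta}
\def\su{\subseteq}
\def\sm{\setminus}
\def\st{\;:\;}
\def\res{{\upharpoonright}}
\def\dom{{\rm dom}}
\def\poset{{\mathbb P}}
\def\nn{{\mathcal N}}
\def\rr{{\mathcal R}}
\def\group{{\mathcal G}}
\def\sd{\mathbin{\triangle}}
\def\proof{\par\noindent Proof\par\noindent}
\def\qed{\par\noindent QED\par\bigskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{define}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{center}
{\large A Short Construction of a Dedekind Finite Borel Set}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center} Abstract \end{center}
\begin{quote}
Miller showed that an infinite Dedekind finite set $D\su 2^\om$ in a
model of ZF can be made $F_{\si\de}$ in a symmetric extension while
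remaining Dedekind finite.  We give a short proof.  The only symmetries
are finite changes to the generic, and the main step is to change a
single bit.  The same proof makes an arbitrary set of reals
$F_{\si\de}$.  We also give short proofs of the two accompanying
theorems of Miller on perfect subsets of Borel sets.
\end{quote}

{\small \tableofcontents}

\section{Introduction}

Our base theory is ZF.  No choice principle is assumed, either in our
arguments or in the models over which we force.

With countable choice, every infinite set has a countably infinite
subset and every uncountable Borel set has a perfect subset.
Miller \cite{ded} discovered that without it both statements can fail
for a set at the third level of the Borel hierarchy.

\begin{define}
\begin{enumerate}
\item The topology of $2^\om$ is generated by the sets
$[s]=\{x\in 2^\om\st s\su x\}$, $s\in 2^{<\om}$.  A perfect set is a
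homeomorphic copy of $2^\om$.
\item Countable unions of closed sets are called $F_\si$, and countable
intersections of $F_\si$-sets are called $F_{\si\de}$.  The classes
$G_\de$ and $G_{\de\si}$ are defined dually.
\item A set is Dedekind finite iff $\om$ does not inject into it, that
is, iff all of its countable subsets are finite.
\end{enumerate}
\end{define}

To show that $\bigcap_n A_n$ is $F_{\si\de}$ we need the sequence
$(A_n:n<\om)$, and we need each $A_n$ to be a countable union of closed
sets.  We do not have to choose such representations for all $n$ at
once.  This is the freedom that the construction exploits.

\begin{theorem}\label{main}
Let $M$ be a countable transitive model of ZF and let $D\in M$ be a
subset of $2^\om$.  Some generic extension $M[G]$ has a symmetric
submodel $\nn$ such that
\begin{enumerate}
\item $D$ is $F_{\si\de}$ in $\nn$, and
\item every set which is Dedekind finite in $M$ is Dedekind finite in
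$\nn$.
\end{enumerate}
In particular, if $D$ is infinite and Dedekind finite in $M$, then it is
an infinite Dedekind finite $F_{\si\de}$-set in $\nn$.
\end{theorem}

The last sentence is the main theorem of \cite{ded} (Theorem 1.4 there).
An example of such an $M$ and $D$ is the basic Cohen model with its set
of generic reals, see Jech \cite{jechac}, Chapter 5.

Miller's proof is the only earlier one known to us, and we keep its
plan: add $\om$ almost disjoint codes, and pass to a model which contains
each code and the sequence of their orbits.  The preservation argument in
Lemma \ref{preserve} is also his.  The difference is in the symmetries.
Miller moves the codes by automorphisms of the tree $2^{<\om}$.  These
also move the reals being coded, so he replaces $D$ by a sequence of
invariant supersets $D+E_n$ and uses Dedekind finiteness to show that
their intersection is $D$.  His key lemma then builds a tree automorphism
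which fixes a given condition and carries one suitably chosen node to
another.  A further lemma modifies names so that the key lemma can be
applied to an entire orbit of codes.

We leave the tree fixed and change finitely many bits of the codes.
Every code can then be a code for $D$ itself, and the $F_\si$-set that a
code defines is visibly the same throughout its orbit.  The supersets,
the tree automorphisms and the modification of names all disappear, and
the key lemma comes down to reversing one bit about which a condition
says nothing.

The two ingredients are old.  Almost disjoint forcing is due to Solovay,
see Jensen and Solovay \cite{js}.  We write its conditions as partial
functions taking the value $1$ finitely often, as is done in the
treatment of Martin's axiom in Jech \cite{jech}, Chapter 16.  Reversing
bits of a sequence of generic reals goes back to Feferman \cite{fef}.
Our observation is that, with the conditions written this way, finite
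reversals are automorphisms and suffice for Miller's theorem.

The other two theorems of \cite{ded} (1.2 and 1.3 there) are not used in
the proof of Theorem \ref{main}, but they can be shortened too.

\begin{theorem}[Miller]\label{psp}
Every uncountable $G_{\de\si}$ subset of $2^\om$ has a perfect subset.
\end{theorem}

\begin{theorem}[Miller]\label{nopsp}
If countably many countable sets cover $2^\om$, then some uncountable
$F_{\si\de}$ subset of $2^\om$ has no perfect subset.
\end{theorem}

For the first we apply the classical Cantor--Bendixson derivative
directly to $G_\de$-sets, where Miller applies it to closed sets and then
uses the Hausdorff difference hierarchy.  For the second we use the
familiar device of moving the members of a sequence of sets into disjoint
clopen sets; it appears, for instance, in Section 2 of Andretta and
Notaro \cite{an}.

\section{Proof of Theorem \ref{main}}

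We use only the forcing theorem and the following general facts, none of
which requires choice in $M$ (see \cite{jech}, Chapters 14 and 15, and
\cite{long}, Section 3, for forcing over models of ZF).  Let $G$ be
$\poset$-generic over $M$.
\begin{itemize}
\item An automorphism $\pi\in M$ of $\poset$ acts on names by
$\pi(\tau)=\{(\pi(p),\pi(\rho))\st (p,\rho)\in\tau\}$ and fixes the names
$\check a$.  The filter $\pi(G)$ is generic over $M$, and
$\pi(\tau)^{\pi(G)}=\tau^G$.
\item Given in $M$ a group of automorphisms and a normal filter of
subgroups, call a name symmetric iff its stabilizer is in the filter.
The values of the hereditarily symmetric names form a transitive model
$\nn$ of ZF with $M\su\nn\su M[G]$.
\end{itemize}

\begin{define}\label{poset}
Let $X=\om\times 2^{<\om}$, and put $b(n,x)=\{(n,x\res k)\st k<\om\}$ for
$n<\om$ and $x\in 2^\om$.  In $M$, let $\poset$ consist of the partial
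functions $p$ from $X$ to $2$ such that
\begin{enumerate}
\item $p^{-1}(1)$ is finite, and
\item $\dom(p)$ is covered by a finite set together with finitely many
sets $b(n,d)$, where $n<\om$ and $d\in D$.
\end{enumerate}
Put $q\leq p$ iff $q\supseteq p$.
\end{define}

Fix $G$ which is $\poset$-generic over $M$.  Any point of $X$ can be
added to the domain of a condition, so $g=\bigcup G$ is a total function
from $X$ to $2$.  The $n$th code and its name are
$$R_n=\{s\st g(n,s)=1\},\qquad
\dot R_n=\{(p,\check s)\st p\in\poset,\ p(n,s)=1\}.$$

\begin{lemma}\label{preserve}
If $Y$ is Dedekind finite in $M$, then it is Dedekind finite in $M[G]$.
\end{lemma}
\proof
Let $f:\om\to Y$ be in $M[G]$, and let $p\in G$ force that its name
$\dot f$ is a function from $\om$ to $\check Y$.  Work in $M$.  For finite
$e\su X$, $k<\om$ and $y\in Y$, put $h(e,k)=y$ iff some $q\leq p$ with
$q^{-1}(1)=e$ forces $\dot f(\check k)=\check y$.  Two conditions with the
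same set of $1$'s have their union as a common extension, so there is at
most one such $y$.  Thus $h$ is a function with countable domain.  Its
range is a countable subset of $Y$, and is therefore finite.  This range
contains every value of $f$, so $f$ is not one-one.
\qed

\begin{define}
For finite $e\su X$, let $\pi_e(p)$ be obtained from $p$ by reversing its
values at the points of $e\cap\dom(p)$.  Put
$$\group=\{\pi_e\st e\su X \mbox{ finite}\},\qquad
H_n=\{\pi_e\in\group\st e\cap(n\times 2^{<\om})=\emptyset\}.$$
\end{define}

The map $\pi_e$ preserves inclusion and both clauses of Definition
\ref{poset}, and $\pi_e\pi_{e'}=\pi_{e\sd e'}$.  So $\group$ is an abelian
group of automorphisms of $\poset$, and the subgroups
$H_0\supseteq H_1\supseteq\cdots$ generate a normal filter.  Let $\nn$ be
the resulting symmetric submodel of $M[G]$.  Define
$$\rr_n=\{R\su 2^{<\om}\st R\sd R_n \mbox{ is finite}\}.$$

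\begin{lemma}\label{orbits}
The sequence $(\rr_n:n<\om)$ belongs to $\nn$.
\end{lemma}
\proof
The name $\dot R_n$ is fixed by $H_{n+1}$.  As $\group$ is abelian, so is
each $\pi_e(\dot R_n)$.  These names are therefore hereditarily
symmetric, and their values are
$$\pi_e(\dot R_n)^G=R_n\sd\{s\st (n,s)\in e\}.$$
Hence $\{(\emptyset,\pi(\dot R_n))\st\pi\in\group\}$ is a hereditarily
symmetric name for $\rr_n$, and it is fixed by all of $\group$.  Since
this holds for every $n$, the canonical name for the sequence is
hereditarily symmetric.
\qed

We can now define in $\nn$ the sequence of sets
$$A_n=\bigcup_{R\in\rr_n}\{x\in 2^\om\st \forall k\;\; x\res k\notin R\}.$$
Each term of the union is closed, and $\rr_n$ is countable in $\nn$
because it consists of the finite modifications of $R_n\in\nn$.  So each
$A_n$ is $F_\si$ in $\nn$.  For $x\in 2^\om\cap\nn$,
$$x\in A_n \quad\mbox{iff}\quad
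g(n,x\res k)=0\mbox{ for all but finitely many }k.$$

\begin{lemma}\label{key}
$D=\bigcap_{n<\om}A_n$.
\end{lemma}
\proof
Let $d\in D$ and $n<\om$.  Any condition $p$ can be extended by assigning
$0$ to all points of $b(n,d)\sm\dom(p)$.  So some member of $G$ is defined
on the whole of $b(n,d)$.  It takes the value $1$ finitely often, and
hence $d\in A_n$.

Now let $x\in(2^\om\cap\nn)\sm D$.  Take a name $\dot x$ for $x$ and an
$n$ such that $H_n$ fixes $\dot x$.  We show that $x\notin A_n$.
Otherwise there are $m<\om$ and $p\in G$ with
$$p\Vdash\ \dot x\in 2^\om\ \mbox{ and }\ \forall k\geq \check m\;\;
\dot x\res k\notin\dot R_n. \eqno(*)$$
Since $x\notin D$, the set $b(n,x)$ has finite intersection with each of
the finitely many sets covering $\dom(p)$.  So we can fix $k\geq m$ such
that $u=(n,x\res k)$ is outside $\dom(p)$.  By $(*)$, $g(u)=0$.

Reverse this one bit: let $\pi=\pi_{\{u\}}\in H_n$ and $G'=\pi(G)$.  The
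generic filter $G'$ contains $\pi(p)=p$, and
$\dot x^{G'}=\pi(\dot x)^{\pi(G)}=x$.  But $\bigcup G'$ has value $1$ at
$u$, which means that $x\res k\in\dot R_n^{G'}$.  This contradicts $(*)$.
\qed

By Lemma \ref{key}, $D$ is $F_{\si\de}$ in $\nn$.  Part 2 of the theorem
follows from Lemma \ref{preserve} and $\nn\su M[G]$.  Finally, finiteness
is absolute between transitive models of ZF, so an infinite $D$ stays
infinite.  Theorem \ref{main} is proved.

\section{Proof of Theorem \ref{psp}}

For any $H\su 2^\om$ let $H^0=H$, let $H^{\al+1}$ be $H^\al$ with its
isolated points removed, and take intersections at limit ordinals.  By
replacement the sequence is eventually constant.  Its final value
$H^\infty$ has no isolated points.

For $x\in H\sm H^\infty$ let $\al(x)$ be the ordinal with
$x\in H^{\al(x)}\sm H^{\al(x)+1}$, and let $s_H(x)$ be the shortest $s$
with $[s]\cap H^{\al(x)}=\{x\}$.  The map $s_H$ is one-one: if
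$s_H(x)=s_H(y)$ and $\al(x)\leq\al(y)$, then
$y\in[s_H(x)]\cap H^{\al(x)}=\{x\}$.

Let $A=\bigcup_n A_n$ be uncountable, where each $A_n$ is $G_\de$.  If
every $A_n^\infty$ were empty, we could inject $A$ into
$\om\times 2^{<\om}$ by sending $x$ to $(n,s_{A_n}(x))$ for the least $n$
with $x\in A_n$.  So fix $n$ such that $K=A_n^\infty$ is nonempty, and
write $A_n=\bigcap_m U_m$ with each $U_m$ open.

Call $t\in 2^{<\om}$ good iff $[t]$ meets $K$.  If $t$ is good, then
$[t]$ contains two points of $K$.  Taking long initial segments of these
points gives, for any $m$, incomparable good extensions $t',t''$ of $t$
with $[t']\cup[t'']\su U_m$.  Fix an enumeration of
$2^{<\om}\times 2^{<\om}$.  Put $t_\emptyset=\emptyset$, and for
$\si\in 2^m$ let $(t_{\si 0},t_{\si 1})$ be the first such pair for
$t_\si$ and $m$.  Then $z\mapsto\bigcup_m t_{z\res m}$ is a homeomorphism
of $2^\om$ onto a subset of $A_n$.
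\qed

\section{Proof of Theorem \ref{nopsp}}

Let $2^\om=\bigcup_n C_n$ with each $C_n$ countable.  Writing
concatenation as juxtaposition, put
$$B=\{0^\om\}\cup\{0^n1y\st n<\om,\ y\in C_n\}.$$
For each $m$ the set $B\sm[0^m]$ is a finite union of countable sets, so
it is countable and $B\cup[0^m]$ is $F_\si$.  Therefore
$B=\bigcap_m(B\cup[0^m])$ is $F_{\si\de}$.  It is uncountable, because
$0^n1y\mapsto y$ maps $B\sm\{0^\om\}$ onto $2^\om$.  A perfect subset of
$B$ would meet some $[0^n1]$, and being perfect it would meet it in an
uncountable set.  But $B\cap[0^n1]$ is countable.
\qed

\end{document}
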